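\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\Vt}{\widetilde{\mathcal V}}
\newcommand{\norm}[1]{\|#1\|}

\title{A Short Proof of Metastability for Waves and Patterns
Subject to Spatially-Extended Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of MacLaurin's two long-time theorems for an evolution
equation that has a stable manifold of waves or patterns and is forced by noise
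of size $\epsilon$. They state that (i) the solution stays near the manifold for
a time that is exponentially long in $\epsilon^{-2}$, and (ii) if the manifold
is periodic, the occupation times and mean velocity of the isochronal phase over
such a time are given by an explicit diffusion on a torus. We use no stochastic
differential equation for the phase and no derivative of the isochron map. The
first theorem comes from a pathwise bound on the amplitude in terms of a single
damped stochastic convolution. The second comes from a second-moment computation
on a time window of fixed length, together with Azuma's inequality.
\end{abstract}

\section{Introduction}

Weak noise has two effects on a stable wave or pattern. It distorts the shape,
and the dynamics repairs this distortion. It also shifts the position, and
these shifts accumulate. A general model is
\begin{equation}\label{main}
du_t=[Au_t+f(u_t)]\,dt+\epsilon B(t,u_t)\,dW_t,\qquad u_0=\varphi_{\bar\beta},
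\end{equation}
where the noise-free equation has a linearly stable manifold of fixed points
$(\varphi_\alpha)_{\alpha\in\R^m}$. Applications to reaction-diffusion systems
and neural fields are described in \cite[Section 3]{M}.

MacLaurin \cite{M} established two main results for \eqref{main}: an exponential
bound on the probability of leaving the manifold \cite[Theorem 5.1]{M} and,
building on it, an ergodic theorem for the phase over exponentially long times
\cite[Theorem 6.1]{M}. We reprove both, as Theorems \ref{thm:exit} and
\ref{thm:erg}, with no additional hypotheses. The simplifications are as follows.
\begin{itemize}
\item In \cite{M} an SDE for the variational phase is derived and then used to
control the amplitude. Here the phase is only a change of coordinates, applied to
each path separately.

\item The simplest proof of an exit bound of this kind that we know is van
Winden's \cite{vW}, which also avoids a phase SDE. Like \cite{M}, it restarts
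the stochastic estimate on each time window and adds up the failure
probabilities. We remove the noise once and for all by subtracting one process
$Z$, defined without reference to the phase, and prove the deterministic
inequality
\[
\sup_{t\le T}\norm{v_t}\le C_1\epsilon\sup_{t\le T}\norm{Z_t}
\]
for the amplitude $v$, whenever the right side is small. One application of
Markov's inequality finishes the proof. There is no stopping, conditioning or
union bound, and cylindrical noise and short times need no separate treatment.

\item The ergodic theorems in \cite{M,AM} rest on a construction of the isochron
map, a proof that it is twice differentiable, an It\^o formula for it along mild
solutions (see also \cite{Ad}), and a comparison of the phase with a limiting
diffusion. We omit all four steps. The drift is computed from the It\^o isometry
for the linearized equation. The time-regularity hypothesis on the solution
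\cite[Assumption 10]{M} becomes unnecessary, and the conclusion holds for all
test functions simultaneously.
\end{itemize}

Several of our ingredients have a long history. The reduction of noisy dynamics
to an attracting manifold goes back to Katzenberger \cite{Ka}, and the
noise-induced drift of finite-dimensional oscillators over exponentially long
times was determined by Giacomin, Poquet and Shapira \cite{GPS}. Linearizing
afresh about the current pattern on successive windows is the method of
\cite{BDP,BBB,BGP}. It is used for stability in \cite{M,GWW,vW}, and our
Proposition \ref{prop:path} is a pathwise form of that argument. Subtracting a
stochastic convolution is a standard device \cite{DZ}, and the resulting
inequality is of the input-to-state type familiar in control theory \cite{So}.
Hamster and Hupkes \cite{HH} obtained exponentially long stability from the slow
growth of stochastic convolutions, and Saef and Stannat \cite{SS} proved
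pathwise stability of waves under additive H\"older noise. Adding a correction
to a test function, as we do in Section \ref{sec:erg}, follows Kushner
\cite{Ku}. We stay within the setting of \cite{M}, and do not treat the Banach
spaces and noncommutative symmetries of \cite{vW} or the limit cycles and rougher
noise allowed in the ergodic theorem of \cite{AM}.

Section \ref{sec:setup} lists the assumptions and Section \ref{sec:phase}
defines the two phases. The exit bound is proved in Section \ref{sec:exit} and
the ergodic theorem in Section \ref{sec:erg}.

\vspace{0.3cm}
\noindent\textit{Notation:} $H$ is a real separable Hilbert space and
$E=\varphi_0+H$. We write $\norm{\cdot}$ for the norm of $H$ and for operator
norms, $\norm{\cdot}_{HS}$ for the Hilbert--Schmidt norm, $|\cdot|$ for the
Euclidean norm, and $\mu(g)=\int g\,d\mu$. Positive constants $C,c$ may change
from line to line. They, and the constants in $O(\cdot)$, never depend on
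$\epsilon$, on the phase $\alpha$ or on time. A constant $C_h$ may also depend on
a window length $h$.

\section{Problem Setup}\label{sec:setup}

Let $W$ be a cylindrical Wiener process on $H$ with respect to a filtration
$(\mathcal F_t)$. For $u\in E$, the expression $Au+f(u)$ stands for
$A(u-\varphi_0)+f(u)-f(\varphi_0)$. Throughout, $u$ is a continuous adapted
$E$-valued mild solution of \eqref{main}. We use the standard fact that mild
solutions are the same as weak solutions, that is, solutions of the equation
tested against vectors in the domain of $A^*$ \cite[Chapters 5 and 6]{DZ}.
In particular, a bounded linear term may be moved between the generator and the
nonlinearity.

\subsection{General Assumptions}

\begin{assump}\label{as:f}
$A$ generates a $\mathcal C_0$-semigroup on $H$. The map $f-f(\varphi_0):E\to H$
is of class $\mathcal C^3$, and $Df$, $D^2f$, $D^3f$ are bounded.
\end{assump}

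Let $U_\alpha(t)$ be the semigroup generated by
$\mathcal L_\alpha=A+Df(\varphi_\alpha)$. Let $\psi^1_\alpha,\dots,\psi^m_\alpha$
be the null vectors of $\mathcal L_\alpha^*$, and put
$\Psi_\alpha w=(\langle\psi^i_\alpha,w\rangle)_{i\le m}$. Primes denote
derivatives in $\alpha$. Thus $\varphi'_\alpha a=\sum_ja_j\partial_j\varphi_\alpha$
and $\Psi'_\alpha[a]=\sum_ja_j\partial_j\Psi_\alpha$ for $a\in\R^m$.

\begin{assump}\label{as:phi}
For every $\alpha$ we have $A\varphi_\alpha+f(\varphi_\alpha)=0$ and
$\Psi_\alpha\varphi'_\alpha=I$. The maps $\varphi',\varphi'',\Psi,\Psi'$ are
bounded and Lipschitz in $\alpha$. With $P_\alpha=\varphi'_\alpha\Psi_\alpha$ and
$V_\alpha(t)=U_\alpha(t)-P_\alpha$, there are $\mathfrak c,b>0$ such that
\begin{equation}\label{gap}
\norm{V_\alpha(t)}\le\mathfrak c\,e^{-bt}\qquad(\alpha\in\R^m,\ t\ge0).
\end{equation}
\end{assump}

\begin{assump}\label{as:B}
The operators $B(t,x):H\to H$ are strongly measurable in $t$, and uniformly
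bounded and Lipschitz in $x\in E$ in operator norm. For some $\theta\in(0,1/2)$
and $T_0>0$,
\begin{equation}\label{HS}
C_{HS}:=\sup_{t>0}\int_{(t-T_0)\vee0}^t(t-s)^{-2\theta}
\sup_{x\in E}\norm{U_0(t-s)B(s,x)}_{HS}^2\,ds<\infty .
\end{equation}
\end{assump}

All of this is contained in the setup of \cite[Section 2.1]{M}. There the
uniformity in $\alpha$ comes from a group of isometries, and \eqref{gap} comes
from the spectral hypotheses through the Gearhart--Pr\"uss theorem. Condition
\eqref{HS} is the case $\alpha=0$ of \cite[Assumption 9]{M}, with the interval of
integration written relative to $t$.

Letting $s\to\infty$ in $U_\alpha(t+s)$ shows that
$U_\alpha(t)P_\alpha=P_\alpha U_\alpha(t)=P_\alpha$. Hence
\begin{equation}\label{proj}
\norm{U_\alpha(t)}\le C,\qquad \Psi_\alpha U_\alpha(t)=\Psi_\alpha,\qquad
V_\alpha(t)=(I-P_\alpha)U_\alpha(t).
\end{equation}
The remainder $N_\alpha(w)=f(\varphi_\alpha+w)-f(\varphi_\alpha)-Df(\varphi_\alpha)w$
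satisfies
\begin{equation}\label{N}
\norm{N_\alpha(w)}\le C\min\{\norm w,\norm w^2\}.
\end{equation}

\section{Definition of the Stochastic Phase}\label{sec:phase}

\subsection{Variational Phase}

As in \cite{M}, the variational phase $\beta_t$ and the amplitude $v_t$ are
determined by
\begin{equation}\label{var}
v_t=u_t-\varphi_{\beta_t},\qquad\Psi_{\beta_t}v_t=0,\qquad\beta_0=\bar\beta .
\end{equation}
By the implicit function theorem, \eqref{var} has a unique continuous solution
on a maximal interval $[0,\tau)$ on which the matrix
$\mathcal M(\beta_t,v_t)=I-\Psi'_{\beta_t}[\,\cdot\,]v_t$ is invertible. This
solution is adapted. We set $\norm{v_t}=\infty$ for $t\ge\tau$, so that a
breakdown of the phase counts as an exit.

The next lemma describes these coordinates near a point $\varphi_\alpha$. Only
part (i) is needed for the exit bound. Define the quadratic map
\begin{equation}\label{q}
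q_\alpha(w)=\Psi'_\alpha[\Psi_\alpha w]\big(w-\tfrac12P_\alpha w\big)\in\R^m .
\end{equation}

\begin{lemma}\label{lem:chart}
There are $r>0$, $C_0\ge1$ and a continuous map $(\alpha,w)\mapsto a_\alpha(w)\in\R^m$,
defined for $\norm w\le r$, such that $a=a_\alpha(w)$ and
$\nu=\nu_\alpha(w):=\varphi_\alpha+w-\varphi_{\alpha+a}$ have the following
properties.
\begin{itemize}
\item[(i)] $\Psi_{\alpha+a}\nu=0$, the matrix $\mathcal M(\alpha+a,\nu)$ is
invertible, and $|a|+\norm\nu\le C_0\norm w$. If $\Psi_\alpha w=0$ then $a=0$.
\item[(ii)] $a=\Psi_\alpha w+q_\alpha(w)+O(\norm w^3)$ and
$\nu=(I-P_\alpha)w+O(\norm w^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J(a)=a+\Psi_{\alpha+a}(\varphi_\alpha+w-\varphi_{\alpha+a})$. Then
$J(0)=\Psi_\alpha w$ and, because $\Psi\varphi'=I$,
\[
J'(a)=\Psi'_{\alpha+a}[\,\cdot\,](\varphi_\alpha+w-\varphi_{\alpha+a})
=O(\norm w+|a|).
\]
For small $r$, the map $J$ is therefore a $\frac12$-contraction of the ball
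$|a|\le2r\sup_\alpha\norm{\Psi_\alpha}$. Its fixed point is continuous in
$(\alpha,w)$ and satisfies $|a|\le2|\Psi_\alpha w|$, and $\mathcal M=I-J'(a)$ is
invertible. This proves (i).

For (ii), drop the subscript $\alpha$ and insert
\[
\nu=w-\varphi'a-\tfrac12\varphi''[a,a]+O(\norm w^3),\qquad
\Psi_{\alpha+a}=\Psi+\Psi'[a]+O(\norm w^2)
\]
into $\Psi_{\alpha+a}\nu=0$. Differentiating $\Psi\varphi'=I$ gives
$\Psi\varphi''[a,a]=-\Psi'[a]\varphi'a$, so the result is
$a=\Psi w+\Psi'[a](w-\frac12\varphi'a)+O(\norm w^3)$. In particular
$a=\Psi w+O(\norm w^2)$, and substituting this back gives both expansions.
\end{proof}

Suppose that $s<\tau$ and that $w_t=u_{s+t}-\varphi_{\beta_s}$ satisfies
$\norm{w_t}\le r$ for $0\le t\le h$. By part (i) and uniqueness in \eqref{var},
we then have $s+h<\tau$ and
\begin{equation}\label{chart}
\beta_{s+t}=\beta_s+a_{\beta_s}(w_t),\qquad v_{s+t}=\nu_{\beta_s}(w_t)
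\qquad(0\le t\le h).
\end{equation}

\subsection{Isochronal Phase}

Fix $t<\tau$. Let $(\hat u_s)_{s\ge0}$ solve the noise-free equation with
$\hat u_0=u_t$, and let $\hat\beta_s$ and $\hat v_s$ be its variational phase and
amplitude, starting from $\hat\beta_0=\beta_t$. The isochronal phase is
\[
\gamma_t=\lim_{s\to\infty}\hat\beta_s .
\]
Corollary \ref{cor:iso} shows that, while $v_t$ is small, $\gamma_t$ exists, is
continuous in $t$, and satisfies $\hat u_s\to\varphi_{\gamma_t}$. Since
$\gamma_0=\bar\beta$ and $\alpha\mapsto\varphi_\alpha$ is locally injective,
$\gamma_t$ is the process $\Theta(u_t)$ of \cite{M}.

\section{Long-Time Stability}\label{sec:exit}

\begin{theorem}\label{thm:exit}
Under Assumptions \ref{as:f}--\ref{as:B} there are $\bar\kappa\in(0,1)$, $K\ge1$
and $c>0$ with the following property. Let $\epsilon>0$, $T>0$ and
$0<\kappa\le\bar\kappa$, and suppose that $\kappa\ge K\epsilon$ or that $T\ge2$.
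Then
\begin{equation}\label{exit}
\PP\Big(\sup_{t\le T}\norm{v_t}>\kappa\Big)\le T\exp(-c\,\epsilon^{-2}\kappa^2).
\end{equation}
\end{theorem}

\begin{rem}
In \cite[Theorem 5.1]{M} the bound is stated for $\epsilon<\epsilon_{(p)}$ and
$\kappa\in[\epsilon_{(p)}^p,\bar\kappa]$, where $0\le p<2$. For $p<1$ this follows
from Theorem \ref{thm:exit} with any $\epsilon_{(p)}\le K^{-1/(1-p)}$, even for
$\kappa\in[\epsilon^p,\bar\kappa]$. For $p\ge1$ it follows with any
$\epsilon_{(p)}$ when $T\ge2$.

For $p\ge1$ and all $T>0$, the statement holds vacuously with $\epsilon_{(p)}=1$,
and in general it cannot hold with a nonempty range of $\kappa$. Indeed, such a
range contains a pair with $\kappa=2\epsilon$. Take $H=\R^2$,
$A=\mathrm{diag}(0,-1)$, $f=0$, $\varphi_\alpha=(\alpha,0)$ and $B=\lambda I$.
Then $\norm{v_t}=\epsilon\lambda|X_t|$ for a standard Ornstein--Uhlenbeck process
$X$, and \eqref{exit} fails at $T=1/2$, $\kappa=2\epsilon$ if $\lambda$ is large.
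\end{rem}

The noise enters the proof only through the damped convolution
\[
Z_t=\int_0^tS(t-s)B(s,u_s)\,dW_s,\qquad S(t)=e^{-t}U_0(t),
\]
which has a continuous version by Lemma \ref{lem:tail} below. We first compare
the solution with its linearization about an arbitrary point of the manifold.

\begin{lemma}\label{lem:window}
For every $h>0$ there is $C_h\ge1$ such that almost every path has the following
property. Let $\alpha\in\R^m$, $s\ge0$ and $w_t=u_{s+t}-\varphi_\alpha$. If
$0\le t\le h$ and $\epsilon\norm{Z}\le\zeta$ on $[s,s+t]$, then
\begin{equation}\label{window}
\norm{w_t}\le C_h(\norm{w_0}+\zeta),\qquad
\norm{w_t-U_\alpha(t)w_0}\le C_h(\norm{w_0}^2+\zeta).
\end{equation}
The same holds, with $\zeta=0$, for every solution of the noise-free equation.
\end{lemma}

\begin{proof}
The process $Z$ solves $dZ_t=(\mathcal L_0-I)Z_t\,dt+B(t,u_t)\,dW_t$. The
stochastic integrals therefore cancel in $x=u-\epsilon Z$, and almost every path
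of $x$ is a mild solution of
\[
\dot x=Ax+f(x)+\eta,\qquad \eta=f(u)-f(x)+\epsilon(I-Df(\varphi_0))Z .
\]
Fix such a path. On $[s,s+t]$ we have $\norm\eta\le C\zeta$. The function
$y_t=x_{s+t}-\varphi_\alpha$ differs from $w_t$ by at most $\zeta$, and
\[
y_t=U_\alpha(t)y_0+\int_0^tU_\alpha(t-\sigma)
\big(N_\alpha(y_\sigma)+\eta_{s+\sigma}\big)\,d\sigma .
\]
Gronwall's inequality and the linear bound in \eqref{N} give
$\norm{y_\sigma}\le C_h(\norm{w_0}+\zeta)$ for $\sigma\le t$, which yields the
first estimate. It follows that
$\norm{N_\alpha(y_\sigma)}\le C_h(\norm{w_0}^2+\zeta)$: use the quadratic bound
in \eqref{N} if $\zeta\le\norm{w_0}$, and the linear one otherwise. Inserting
this in the integral yields the second estimate.
\end{proof}

\begin{proposition}\label{prop:path}
There are $C_1\ge1$ and $\bar\kappa\in(0,1)$ such that the following holds almost
surely. If $\zeta=\epsilon\sup_{t\le T}\norm{Z_t}$ satisfies
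$C_1\zeta\le\bar\kappa$, then $\tau>T$ and $\sup_{t\le T}\norm{v_t}\le C_1\zeta$.
\end{proposition}

\begin{proof}
Fix $h_0>0$ with $C_0\mathfrak c\,e^{-bh_0}\le1/4$. With $C_{h_0}$ as in
\eqref{window}, put
\[
\Lambda=C_0C_{h_0},\qquad
\bar\kappa=\min\{r/C_{h_0},\,1/(4\Lambda)\},\qquad C_1=\Lambda(2\Lambda+1).
\]
Suppose that $s\le T$ and $\norm{v_s}+\zeta\le\bar\kappa$. Apply Lemma
\ref{lem:window} with $\alpha=\beta_s$, so that $w_0=v_s$ and
$U_\alpha(t)w_0=V_\alpha(t)v_s$. For $t\le h_0\wedge(T-s)$ we get
$\norm{w_t}\le r$. Hence the phase survives on this window, \eqref{chart}
applies, and
\begin{equation}\label{during}
|\beta_{s+t}-\beta_s|+\norm{v_{s+t}}\le C_0\norm{w_t}\le\Lambda(\norm{v_s}+\zeta).
\end{equation}
If $s+h_0\le T$, the second estimate in \eqref{window} and \eqref{gap} give
\begin{equation}\label{after}
\norm{v_{s+h_0}}\le C_0\norm{w_{h_0}}
\le\tfrac14\norm{v_s}+\Lambda(\norm{v_s}^2+\zeta)
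\le\tfrac12\norm{v_s}+\Lambda\zeta .
\end{equation}
Since $v_0=0$ and $(2\Lambda+1)\zeta\le\bar\kappa$, induction gives
$\norm{v_{nh_0}}\le2\Lambda\zeta$ whenever $nh_0\le T$. Now \eqref{during} covers
the intermediate times.
\end{proof}

\begin{corollary}\label{cor:iso}
If $\norm{v_t}\le\bar\kappa$, then $\gamma_t$ exists, depends continuously on
$(\beta_t,v_t)$, and satisfies $\hat u_s\to\varphi_{\gamma_t}$ and
$|\gamma_t-\beta_t|\le2\Lambda\norm{v_t}$.
\end{corollary}

\begin{proof}
Apply \eqref{during} and \eqref{after} to $\hat u$, with $\zeta=0$. On
$[nh_0,(n+1)h_0]$ they give
$|\hat\beta_s-\hat\beta_{nh_0}|+\norm{\hat v_s}\le2^{-n}\Lambda\norm{v_t}$. Now
sum over $n$. By \eqref{chart} each $\hat\beta_{nh_0}$ is continuous in
$(\beta_t,v_t)$, and the convergence is uniform.
\end{proof}

It remains to estimate $Z$.

\begin{lemma}\label{lem:tail}
The process $Z$ has a continuous version, and there are $\lambda_0\ge1$ and $c>0$
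such that
\[
\PP\Big(\sup_{t\le T}\norm{Z_t}>\lambda\Big)\le Te^{-c\lambda^2}
\qquad(T>0,\ \lambda\ge\lambda_0).
\]
\end{lemma}

\begin{proof}
Put $Y_t=\int_0^t(t-s)^{-\theta}S(t-s)B(s,u_s)\,dW_s$. Cut $[0,t]$ at the points
$t_k=t-kT_0$. For $s<t_k$ we have $S(t-s)=S(kT_0)S(t_k-s)$ and
$(t-s)^{-2\theta}\le(t_k-s)^{-2\theta}$, so \eqref{HS} gives
\[
\int_0^t(t-s)^{-2\theta}\norm{S(t-s)B(s,u_s)}_{HS}^2\,ds
\le C_{HS}\sum_{k\ge0}\norm{S(kT_0)}^2\le C .
\]
The Burkholder--Davis--Gundy inequality bounds the $L^p(\Omega)$-norm of
$\int G\,dW$ by $C\sqrt p$ times that of $(\int\norm G_{HS}^2)^{1/2}$, with $C$
independent of $p\ge2$ (see \cite{Se}). Thus $\E\norm{Y_t}^p\le(C\sqrt p)^p$ for
all $t$. By the factorization formula (\cite{DKZ}, \cite[Section 5.3]{DZ}),
\[
Z_t=\frac{\sin\pi\theta}{\pi}\int_0^t(t-s)^{\theta-1}S(t-s)Y_s\,ds,
\]
and the right side is continuous in $t$ because $Y$ is locally $L^p$ with
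$p>1/\theta$. The kernel is at most $Ct^{\theta-1}e^{-t}$ in norm. This function
is bounded in $L^{p/(p-1)}(0,\infty)$, uniformly in $p\ge2/\theta$. For these
$p$, H\"older's inequality gives
\[
\E\sup_{t\le T}\norm{Z_t}^p\le C^p\int_0^T\E\norm{Y_s}^p\,ds\le T(C_2\sqrt p)^p,
\]
with $C_2$ independent of $p$ and $T$. For large $\lambda$ we may take
$p=(\lambda/(eC_2))^2$, and Markov's inequality bounds the probability by
$Te^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
Let $K=C_1\lambda_0$. If $K\epsilon\le\kappa\le\bar\kappa$, then Proposition
\ref{prop:path} and Lemma \ref{lem:tail} give
\begin{equation}\label{good}
\PP\Big(\sup_{t\le T}\norm{v_t}>\kappa\Big)
\le\PP\Big(C_1\epsilon\sup_{t\le T}\norm{Z_t}>\kappa\Big)
\le T\exp(-c\,\epsilon^{-2}\kappa^2).
\end{equation}
Decrease $c$ so that $cK^2\le\log2$. Then the right side of \eqref{exit} is at
least $1$ when $\kappa<K\epsilon$ and $T\ge2$.
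\end{proof}

\section{Long-Time Ergodicity of the Induced Phase Dynamics}\label{sec:erg}

We now add the following hypotheses from \cite[Section 6]{M}. Write
$\cS=(\R/2\pi\mathbb Z)^m$ and $B_\alpha=B(\varphi_\alpha)$.

\begin{assump}\label{as:per}
The maps $\varphi_\alpha$ and $\Psi_\alpha$ are $2\pi$-periodic in each
coordinate of $\alpha$, and $B$ does not depend on $t$. For some orthonormal
basis $(e_k)$ of $H$,
\[
\omega_M:=\sup_{x\in E}\sum_{k>M}\norm{B(x)e_k}^2\longrightarrow0
\qquad(M\to\infty).
\]
The matrix
$\mathcal H_{ij}(\alpha)=\langle B_\alpha^*\psi^i_\alpha,B_\alpha^*\psi^j_\alpha\rangle$
is positive definite for every $\alpha$.
\end{assump}

In particular $\norm{B(x)}_{HS}$ is bounded, and for every $M$,
\begin{equation}\label{BHS}
\norm{B(x)-B(y)}_{HS}^2\le CM\norm{x-y}^2+4\omega_M .
\end{equation}
Put $\Gamma_\alpha(w)=\frac12\Psi_\alpha D^2f(\varphi_\alpha)[w,w]$, and define
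the drift
\begin{equation}\label{drift}
\Vt(\alpha)=\sum_k\Big\{q_\alpha(B_\alpha e_k)
+\int_0^\infty\Gamma_\alpha\big(V_\alpha(t)B_\alpha e_k\big)\,dt\Big\}.
\end{equation}
By \eqref{q} and Parseval's identity, the $i$th component of
$\sum_kq_\alpha(B_\alpha e_k)$ is
\[
\sum_j\langle B_\alpha^*\psi^j_\alpha,B_\alpha^*\partial_j\psi^i_\alpha\rangle
-\frac12\sum_{j,l}\langle\partial_j\varphi_\alpha,\partial_l\psi^i_\alpha\rangle
\,\mathcal H_{jl}(\alpha).
\]
So $\Vt$ is the drift of \cite[Section 6]{M}, where the integral term is printed
with a superfluous sum over the free index $i$. The perturbation formula
\begin{equation}\label{pert}
U_{\tilde\alpha}(t)-U_\alpha(t)=\int_0^tU_{\tilde\alpha}(t-\sigma)
\big(Df(\varphi_{\tilde\alpha})-Df(\varphi_\alpha)\big)U_\alpha(\sigma)\,d\sigma
\end{equation}
shows that $V_\alpha(t)$ is norm-continuous in $\alpha$. By \eqref{gap},
\eqref{BHS} and dominated convergence, $\Vt$ is continuous on $\cS$. Define
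\[
\cA F=\sum_i\Vt_i\,\partial_iF+\frac12\sum_{i,j}\mathcal H_{ij}\,\partial_i\partial_jF .
\]

As in \cite{M}, let $P_*$ be the solution of the stationary Fokker--Planck
equation. That is, $P_*$ is the unique probability measure $\mu$ on $\cS$ with
\begin{equation}\label{FP}
\mu(\cA F)=0\quad\text{for all }F\in\mathcal C^\infty(\cS).
\end{equation}
Existence and uniqueness are classical finite-dimensional facts. An elliptic
operator with continuous coefficients on a torus determines a unique diffusion,
which is strong Feller and irreducible \cite{SV} and so has exactly one invariant
law. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, a probability measure is
invariant if and only if it satisfies \eqref{FP}.

Let $\mathcal G$ be the set of $g\in\mathcal C^1(\cS)$ with $|g|\le1$ and
$|\partial_jg|\le1$ for all $j$. The occupation measure $\mu_T$ on $\cS$ is
defined by $\mu_T(g)=T^{-1}\int_0^Tg(\gamma_t)\,dt$.

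\begin{theorem}\label{thm:erg}
Let Assumptions \ref{as:f}--\ref{as:per} hold and let $\delta>0$. There are
$C_\delta,\epsilon_\delta>0$ such that the following is true for
$\epsilon<\epsilon_\delta$ and $\epsilon^{-6}\le T\le\exp(C_\delta\epsilon^{-2})$.
With probability at least $1-\exp(-C_\delta\epsilon^{-2})$, the phase $\gamma$ is
defined on $[0,T]$ and
\[
\sup_{g\in\mathcal G}\big|\mu_T(g)-P_*(g)\big|\le\delta,\qquad
\Big|\frac{\gamma_T}{\epsilon^2T}-P_*(\Vt)\Big|\le\delta .
\]
\end{theorem}

\begin{rem}
The choice $T=\exp(C_\delta\epsilon^{-2})$ gives both assertions of
\cite[Theorem 6.1]{M}.
\end{rem}

\subsection{Proof of Theorem \ref{thm:erg}}

Call $F:\R^m\to\R$ a \emph{test function} if it is smooth and its gradient is
periodic. Smooth functions on $\cS$ and the coordinates $F(\alpha)=\alpha_i$ are
test functions. Constants may now depend on $F$.

We first compute the mean change of $F(\beta)$ over one window $[s,s+h]$. Extend
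$a_\alpha(w)$ and $\nu_\alpha(w)$ by zero to $\norm w>r$. For $s<\tau$ put
\[
\beta_s^+=\beta_s+a_{\beta_s}(u_{s+h}-\varphi_{\beta_s}),\qquad
v_s^+=\nu_{\beta_s}(u_{s+h}-\varphi_{\beta_s}).
\]
We always have $|\beta_s^+-\beta_s|+\norm{v_s^+}\le C_0r$, and
$(\beta^+_s,v^+_s)=(\beta_{s+h},v_{s+h})$ whenever \eqref{chart} applies. Write
$\E_s=\E[\,\cdot\mid\mathcal F_s]$.

\begin{lemma}\label{lem:mean}
For each test function $F$ there is a constant $R$, independent of $h$, with the
following property. For every $h\ge h_0$ there is $\rho_h>0$ such that, for every
$s\ge0$, on the event $\{\epsilon^2+\norm{v_s}^2\le\rho_h^2\}$,
\begin{align}
\big|\E_sF(\beta_s^+)-F(\beta_s)-\epsilon^2h\,\cA F(\beta_s)\big|
&\le R\,(\epsilon^2+\norm{v_s}^2),\label{meanF}\\
\E_s\norm{v_s^+}^2&\le\tfrac12\norm{v_s}^2+R\epsilon^2.\label{meanv}
\end{align}
\end{lemma}

\begin{proof}
We condition on $\mathcal F_s$, so that $\alpha=\beta_s$ and $v=v_s$ are fixed,
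and we drop the subscript $\alpha$. Recall that $\Psi v=0$. Put
$w_t=u_{s+t}-\varphi_\alpha$, $\xi_k=B_\alpha e_k$ and
$\rho^2=\epsilon^2+\norm v^2$. The symbol $o(\rho^2)$ refers to $\rho\to0$ with
$h$ fixed, uniformly in $s$, $\alpha$ and $t\le h$. The constants in $O(\cdot)$
do not depend on $h$.

\emph{Step 1: second moments.} We have
\begin{equation}\label{mild}
w_t=U(t)v+\int_0^tU(t-\sigma)N(w_\sigma)\,d\sigma
+\epsilon\int_0^tU(t-\sigma)B(\varphi_\alpha+w_\sigma)\,dW_{s+\sigma}.
\end{equation}
The Burkholder--Davis--Gundy and Gronwall inequalities give
$\E_s\norm{w_t}^4\le C_h\rho^4$, and hence $\E_s\norm{w_t}^3=o(\rho^2)$. Let
$\ell_t=U(t)v+\epsilon\int_0^tU(t-\sigma)B_\alpha\,dW_{s+\sigma}$. By \eqref{N},
\eqref{BHS} and the It\^o isometry,
\[
\E_s\norm{w_t-\ell_t}^2\le C_h\rho^4+C_h\epsilon^2\inf_M(M\rho^2+\omega_M)=o(\rho^2).
\]
Let $Q$ be a quadratic map on $H$ whose bilinear form has norm $O(1)$. The
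Cauchy--Schwarz inequality gives $\E_sQ(w_t)=\E_sQ(\ell_t)+o(\rho^2)$. Computing
the last expectation by the It\^o isometry, we obtain
\begin{equation}\label{second}
\E_sQ(w_t)=Q(U(t)v)+\epsilon^2\sum_k\int_0^tQ(U(\sigma)\xi_k)\,d\sigma+o(\rho^2).
\end{equation}

\emph{Step 2: an identity.} For $x\in H$ and $t\ge0$ we claim that
\begin{equation}\label{identity}
I_t(x):=q(U(t)x)+\int_0^t\Gamma(U(\sigma)x)\,d\sigma
=q(x)+\int_0^t\Gamma(V(\sigma)x)\,d\sigma .
\end{equation}
Apply $\Psi_{\tilde\alpha}$ to \eqref{pert}, use
$\Psi_{\tilde\alpha}U_{\tilde\alpha}=\Psi_{\tilde\alpha}$, and differentiate at
$\tilde\alpha=\alpha$ in a direction $a$. This gives, for $y\in H$,
\[
\Psi'[a]\big(y-U(t)y\big)
=\int_0^t\Psi D^2f(\varphi_\alpha)\big[\varphi'a,\,U(\sigma)y\big]\,d\sigma .
\]
Take $a=\Psi x$ and $y=x-\frac12Px$. The left side becomes $q(x)-q(U(t)x)$. The
integrand becomes
$\Psi D^2f(\varphi_\alpha)[Px,V(\sigma)x+\frac12Px]
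=\Gamma(U(\sigma)x)-\Gamma(V(\sigma)x)$. This proves \eqref{identity}. By
\eqref{gap}, the right side of \eqref{identity} shows that
\begin{equation}\label{Ibound}
|I_t(x)|\le C\norm x^2,\qquad
\Big|\sum_kI_t(\xi_k)-\Vt(\alpha)\Big|\le Ce^{-2bt}.
\end{equation}

\emph{Step 3: Taylor expansion.} By Lemma \ref{lem:chart}(ii),
\begin{align*}
F(\beta_s^+)-F(\alpha)&=F'(\alpha)\big(\Psi w_h+q(w_h)\big)
+\tfrac12F''(\alpha)[\Psi w_h,\Psi w_h]+O(\norm{w_h}^3),\\
\norm{v_s^+}^2&=\norm{(I-P)w_h}^2+O(\norm{w_h}^3).
\end{align*}
These expansions also hold when $\norm{w_h}>r$, since every term is then
$O(\norm{w_h}^3)$. Apply $\Psi$ to \eqref{mild}, and use
$\Psi N(w)=\Gamma(w)+O(\norm w^3)$, to get
$\E_s\Psi w_h=\int_0^h\E_s\Gamma(w_t)\,dt+o(\rho^2)$. Only quadratic terms now
remain, and \eqref{second}, \eqref{Ibound} and \eqref{proj} give
\begin{align*}
\E_s\big[\Psi w_h+q(w_h)\big]
&=I_h(v)+\epsilon^2\int_0^h\sum_kI_t(\xi_k)\,dt+o(\rho^2)\\
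&=\epsilon^2h\,\Vt(\alpha)+O(\rho^2)+o(\rho^2),\\
\E_s\big[(\Psi w_h)_i(\Psi w_h)_j\big]
&=\epsilon^2h\,\mathcal H_{ij}(\alpha)+o(\rho^2),\\
\E_s\norm{(I-P)w_h}^2
&=\norm{V(h)v}^2+\epsilon^2\int_0^h\norm{V(t)B_\alpha}_{HS}^2\,dt+o(\rho^2)\\
&\le\tfrac1{16}\norm v^2+O(\epsilon^2)+o(\rho^2).
\end{align*}
Insert these in the two expansions. Choosing $\rho_h$ so small that the
$o(\rho^2)$ terms total at most $\rho^2/4$ in each, we obtain \eqref{meanF} and
\eqref{meanv}.
\end{proof}

We next sum over windows. The error $R\epsilon^2$ in \eqref{meanF} is small
compared with $\epsilon^2h$ when $h$ is large. The error $R\norm{v_s}^2$ is
cancelled by the contraction in \eqref{meanv} if we add $2R\norm v^2$ to $F$.

\begin{proposition}\label{prop:sum}
Let $F$ be a test function and let $\delta>0$. There is $c>0$ such that, for all
small $\epsilon$ and all $T\ge\epsilon^{-6}$, with probability at least
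$1-T\exp(-c\epsilon^{-2})$ the phase $\gamma$ is defined on $[0,T]$ and
\[
\Big|\frac{F(\gamma_T)}{\epsilon^2T}-\mu_T(\cA F)\Big|\le\delta .
\]
\end{proposition}

\begin{proof}
Fix $h\ge h_0$ with $R+2R^2\le\delta h$. From now on constants may depend on
$\delta$ and $h$. For $\kappa\le\min\{\bar\kappa,\rho_h/2\}$ consider the event
\[
\Omega_\kappa=\Big\{C_1\epsilon\sup_{t\le T}\norm{Z_t}\le\kappa\Big\}.
\]
On $\Omega_\kappa$, Proposition \ref{prop:path} and Lemma \ref{lem:window} give
$\norm{v_t}\le\kappa$ and $\norm{u_t-\varphi_{\beta_s}}\le2C_h\kappa$ whenever
$s\le t\le(s+h)\wedge T$. If $2C_h\kappa\le r$, then \eqref{chart} applies on all
these windows, and with Corollary \ref{cor:iso} it gives
$|\gamma_t-\beta_s|\le C\kappa$. As $\cA F$ is uniformly continuous, we can fix
$\kappa$ so small that also
\begin{equation}\label{riemann}
|\cA F(\gamma_t)-\cA F(\beta_s)|\le\delta
\qquad\text{on }\Omega_\kappa,\text{ for }s\le t\le(s+h)\wedge T .
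\end{equation}
Let $\epsilon\le\kappa/K$. By \eqref{good},
$\PP(\Omega_\kappa^c)\le T\exp(-c\epsilon^{-2})$.

For $s=nh$ define
\[
X_n=F(\beta_s^+)-F(\beta_s)+2R\big(\norm{v_s^+}^2-\norm{v_s}^2\big)
-\epsilon^2h\big(\cA F(\beta_s)+\delta\big)
\]
if $\norm{v_s}\le\kappa$, and $X_n=0$ otherwise. Then $X_n$ is
$\mathcal F_{(n+1)h}$-measurable and $|X_n|\le C$. Moreover $\E_{nh}X_n\le0$,
because when $\norm{v_s}\le\kappa$ Lemma \ref{lem:mean} gives
\[
\E_sX_n\le R\epsilon^2+R\norm{v_s}^2-R\norm{v_s}^2+2R^2\epsilon^2-\delta h\epsilon^2\le0 .
\]
For such a sequence, Azuma's inequality \cite{Az} states that
$\PP(\sum_{n<\bar n}X_n>x)\le\exp(-x^2/(2\bar nC^2))$ for $x>0$. With
$\bar n=\lfloor T/h\rfloor$ it gives
\[
\PP\Big(\sum_{n<\bar n}X_n>\delta\epsilon^2T\Big)\le\exp(-c\epsilon^4T)
\le\exp(-c\epsilon^{-2}).
\]
On $\Omega_\kappa$ the sum telescopes, and \eqref{riemann} yields
\begin{align*}
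\sum_{n<\bar n}X_n
&=F(\beta_{\bar nh})-F(\bar\beta)+2R\norm{v_{\bar nh}}^2
-\epsilon^2h\sum_{n<\bar n}\big(\cA F(\beta_{nh})+\delta\big)\\
&\ge F(\gamma_T)-\epsilon^2T\big(\mu_T(\cA F)+2\delta\big)-C .
\end{align*}
So, outside an event of probability at most $(T+1)\exp(-c\epsilon^{-2})$,
\[
\frac{F(\gamma_T)}{\epsilon^2T}-\mu_T(\cA F)\le3\delta+C\epsilon^4\le4\delta
\]
for small $\epsilon$. Apply this to $F$ and to $-F$, with $\delta/4$ in place of
$\delta$, and decrease $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
The probability measures on $\cS$ form a weakly compact set. On it the function
\[
d(\mu)=\sup_{g\in\mathcal G}|\mu(g)-P_*(g)|+|\mu(\Vt)-P_*(\Vt)|
\]
is continuous, by the Arzel\`a--Ascoli theorem. The compact set
$\{d\ge\delta/2\}$ does not contain $P_*$. By uniqueness in \eqref{FP}, and since
$F$ can be rescaled, it is covered by the open sets $\{\mu:|\mu(\cA F)|>2\}$ with
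$F\in\mathcal C^\infty(\cS)$. Hence there are
$F_1,\dots,F_l\in\mathcal C^\infty(\cS)$ such that
\[
\max_{j\le l}|\mu(\cA F_j)|\le2\quad\Longrightarrow\quad d(\mu)<\delta/2 .
\]

Apply Proposition \ref{prop:sum} to each $F_j$ with tolerance $1$. Since $F_j$ is
bounded and $\epsilon^2T\ge\epsilon^{-4}$, this gives $|\mu_T(\cA F_j)|\le2$ for
small $\epsilon$, and so $d(\mu_T)<\delta/2$. Apply it also to each coordinate
$F(\alpha)=\alpha_i$, for which $\cA F=\Vt_i$, with tolerance $\delta/(2m)$. This
gives $|\gamma_T/(\epsilon^2T)-\mu_T(\Vt)|\le\delta/2$. Both conclusions of the
theorem follow.

The exceptional events have total probability at most
$(l+m)T\exp(-c\epsilon^{-2})$. With $C_\delta=c/3$, this is at most
$\exp(-C_\delta\epsilon^{-2})$ when $T\le\exp(C_\delta\epsilon^{-2})$ and
$\epsilon$ is small.
\end{proof}

\end{document}
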